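\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Cc}{\mathbf{C}}
\newcommand{\Oo}{\mathbf{O}}
\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\Rr}{\mathbf{R}}
\newcommand{\Ss}{\mathbf{S}}
\newcommand{\Qq}{\mathbf{Q}}
\newcommand{\Ff}{\mathbf{F}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\expect}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\Tr}{tr}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Reel}{Re}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
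\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Ultra-short sums without monodromy groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a new proof of the theorem of Kowalski and Untrau on sums of
  additive characters and of Kloosterman sums over the zeros of an
  integral polynomial. Apart from Weil's theorem on Kloosterman sums,
  it uses only the general shape of the zeta function of an algebraic
  set. The Kloosterman sheaf, its monodromy group and the
  Goursat--Kolchin--Ribet criterion are replaced by an elementary
  property of random variables with integral moments.
\end{abstract}

\maketitle

\section{Introduction}

This note is prompted by a paper of Kowalski and Untrau~\cite{ku}, who
extended work of Duke, Garcia and Lutz~\cite{dgl} on Gaussian periods
to sums over the zeros of any integral polynomial. Their main theorem
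has two parts, of very unequal depth. The first, on additive
characters, follows from orthogonality. The second concerns the
Kloosterman sums
$$
\Kl_2(a;q)=\frac{1}{\sqrt{q}}\sum_{y\in\Ff_q^{\times}}
e\Bigl(\frac{ay+y^{-1}}{q}\Bigr),\qquad e(z)=e^{2i\pi z},
$$
and is deduced from the work of Fouvry, Kowalski and Michel~\cite{sop}
on sums of products. It thus depends on Deligne's Riemann Hypothesis
for $\ell$-adic sheaves~\cite{weil2}, on the construction of the
Kloosterman sheaf and the analysis of its ramification, on Katz's
theorem~\cite{gkm} that its monodromy group is $\SL_2$, and on the
Goursat--Kolchin--Ribet criterion~\cite[\S\,1.8]{esde}.

We will show that one can keep only the first item of this list, and
only as a statement about numbers of solutions of polynomial equations.
The result to be proved is the following~\cite[Th.\,1.1]{ku}.

\begin{theorem}[Kowalski--Untrau]\label{th-1}
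  Let $g\in\Zz[T]$ be monic and non-constant, with set of complex zeros
  $Z_g$. Put $d=|Z_g|$ and $K_g=\Qq(Z_g)$, and write $Z_g(A)$ for the
  set of zeros of $g$ in a ring $A$. Let $q$ tend to infinity through
  primes which are unramified and totally split in $K_g$, and let $a$
  be uniformly distributed in $\Ff_q$.
  \par
  \emph{(1)} The law of
  $$
  \sum_{x\in Z_g(\Ff_q)}e\Bigl(\frac{ax}{q}\Bigr)
  $$
  converges to the law $\mu_g$ of $\sum_{x\in Z_g}\xi(x)$, where $\xi$
  is a Haar-distributed character of the additive group generated by
  $Z_g$.
  \par
  \emph{(2)} If $0\notin Z_g$, the law of
  $$
  \sum_{x\in Z_g(\Ff_q)}\Kl_2(ax;q)
  $$
  converges to that of a sum of $d$ independent Sato--Tate random
  variables.
\end{theorem}

The idea for (2) is to fix $q$ and to average over the extensions of
$\Ff_q$. This produces a random vector in $[-2,2]^d$ whose moments are
orders of poles of rational functions, hence \emph{integers}.
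Section~\ref{sec-rigid} shows that such a vector is determined by a few
moments of order at most four, provided that none of its coordinates
takes only finitely many values. In Section~\ref{sec-kl} we compute
these moments by hand, rule out the degenerate case using the
irrationality of $\sqrt q$, and descend to $\Ff_q$.

The closest precedent is Larsen's alternative~\cite{larsen}, by which a
fourth moment almost determines a monodromy group. Forey, Fres\'an,
Kowalski and Wigderson~\cite[\S\,4]{ffkw} explain how it applies to
Kloosterman sums; that argument starts from the group supplied by the
Kloosterman sheaf and Deligne's equidistribution theorem. Averaging
over extension fields is also a known device, used systematically
in~\cite{ffk}. What appears to be new here is that the integrality of
the moments can stand in for the group, both for the Sato--Tate law and
for independence.

\begin{example}
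  (1) For $g=T-1$, the second part is Katz's vertical Sato--Tate
  law~\cite[Ex.\,13.6]{gkm} (see also Adolphson~\cite{adolphson}). We do
  not assume this case, so we obtain a new proof of it as well.
  \par
  (2) If the zeros of $g$ are linearly independent over $\Qq$, the
  values $\xi(x)$ in the first part are independent and uniform on the
  unit circle. Other measures $\mu_g$ are described
  in~\cite[\S\,3]{ku}, and rates of convergence are given
  in~\cite{ku2}.
\end{example}

\begin{remark}
  The two results that we quote are stated as (A) and (B) in
  Section~\ref{sec-kl}. The second includes Deligne's theorem that
  weights are integers. This is deep, and its proof is cohomological,
  so our argument is not elementary in an absolute sense. But (B) holds
  for every algebraic set, and says nothing about which weights occur
  or with which multiplicities. Finding these is the task for which
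  monodromy groups were used. We do not treat the extension to general
  trace functions in~\cite[\S\,7]{ku}, whose hypotheses are phrased in
  terms of monodromy.
\end{remark}

\subsection*{Notation}

Removing repeated factors of $g$ changes neither $Z_g$ nor
$Z_g(\Ff_q)$. As in~\cite{ku}, we therefore take $g$ separable, of
degree $d$. The ring of integers of $K_g$ is denoted $\Oo_g$.

A Sato--Tate random variable is one of the form $2\cos\theta$, where
$\theta$ has density $(1-\cos 2\theta)/\pi$ on $[0,\pi]$. The
orthonormal polynomials for this law are the $U_k\in\Zz[T]$ given by
$U_k(2\cos\theta)=\sin((k+1)\theta)/\sin\theta$. They satisfy
\begin{equation}\label{eq-cheb}
  U_2=T^2-1,\qquad \max_{[-2,2]}|U_k|=k+1,\qquad
  U_k^2=U_0+U_2+\cdots+U_{2k}.
\end{equation}
For a tuple $\kk=(k_1,\ldots,k_d)$ of non-negative integers, we put
$U_{\kk}=U_{k_1}(T_1)\cdots U_{k_d}(T_d)$. These polynomials span a
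dense space of continuous functions on $[-2,2]^d$. Hence a random
vector $X$ in this cube has independent Sato--Tate coordinates if and
only if $\expect(U_{\kk}(X))=0$ for all $\kk\neq 0$.

\section{Additive characters}\label{sec-add}

For the first part we have nothing to add to the argument
of~\cite[\S\,2]{ku}, which we give in condensed form. It applies
equally to moduli $q^n$.

\begin{proof}[Proof of Theorem~\ref{th-1}, \emph{(1)}]
  Let $\Lambda\subset\Oo_g$ be the additive group generated by $Z_g$.
  The group $H_g=\Hom(\Lambda,\Ss^1)$ is a compact torus, with
  character group $\Lambda$. Let $q\nmid\disc(g)$ be totally split, let
  $p$ be a prime ideal above $q$, and let
  $\varpi\colon\Oo_g\to\Oo_g/p^n=\Zz/q^n\Zz$ be the reduction map. The
  differences of the roots of $g$ are units modulo $p$, so $\varpi$
  maps $Z_g$ bijectively to $Z_g(\Zz/q^n\Zz)$.

  For $a\in\Zz/q^n\Zz$, define $\xi_a\in H_g$ by
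  $\xi_a(\lambda)=e(a\varpi(\lambda)/q^n)$. If $\lambda\in\Lambda$ is
  non-zero and $q^n>|N_{K_g/\Qq}(\lambda)|$, then
  $\varpi(\lambda)\neq 0$, and the average of $\xi_a(\lambda)$ over $a$
  vanishes. By the Weyl Criterion, the $\xi_a$ become equidistributed
  in $H_g$ as $q^n\to+\infty$. It remains to apply the continuous map
  $\xi\mapsto\sum_{x\in Z_g}\xi(x)$.
\end{proof}

\section{Integral moments}\label{sec-rigid}

This section involves no arithmetic. Its purpose is the following
characterization.

\begin{proposition}[Rigidity]\label{pr-rigid}
  Let $X=(X_1,\ldots,X_d)$ be a random vector in $[-2,2]^d$ such that:
  \par
  \emph{(a)} $\expect(P(X))\in\Zz$ for all $P\in\Zz[T_1,\ldots,T_d]$;
  \par
  \emph{(b)} $\expect(X_i)=0$, $\expect(X_i^2)=1$ and
  $\expect(X_i^4)=2$ for all $i$, and $\expect(X_i^2X_j^2)=1$ for
  $i\neq j$;
  \par
  \emph{(c)} no non-zero polynomial in $\Zz[T]$ vanishes almost surely
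  at one of the $X_i$.
  \par
  Then the $X_i$ are independent Sato--Tate random variables.
\end{proposition}

\begin{proof}
  \emph{The case $d=1$.} Write $X=2\cos\theta$ with $\theta\in[0,\pi]$,
  and put $c_j=\expect(2\cos j\theta)$ for $j\in\Zz$. Since
  $2\cos j\theta$ is an integral polynomial in $X$, these numbers are
  integers, and (b) gives
  $$
  c_0=2,\qquad c_1=0,\qquad c_2=-1,\qquad c_4=0.
  $$
  We must show that $c_j=0$ for all $j\geq 3$.

  By (c), the integral matrices $(\expect(X^{j+l}))_{0\leq j,l\leq k}$
  have no non-zero integral null vector, so they are invertible, and
  the law of $X$ has infinite support. Therefore
  $\|h\|^2=2\,\expect(|h(e^{i\theta})|^2)$ is a positive definite
  quadratic form on $\Rr[z]$, with $\langle z^j,z^l\rangle=c_{j-l}$.
  The Gram determinant $D_k$ of $(1,\ldots,z^{k-1})$ is a positive
  integer, and it is also that of $(z,\ldots,z^k)$. So $D_{k+1}/D_k$ is
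  the squared distance from $1$ to the span of $z,\ldots,z^k$, and is
  non-increasing in $k$. If it were ever less than $1$, the positive
  integers $D_k$ would tend to $0$. Hence
  \begin{equation}\label{eq-lower}
    \|h\|^2\geq 1\quad\text{for all $h\in\Rr[z]$ with $h(0)=1$.}
  \end{equation}

  Suppose that $k\geq 3$ is minimal with $\eps=c_k\neq 0$. Then
  $k\neq 4$, and $\eps=\pm1$ because $4\pm2\eps=\|1\pm z^k\|^2>0$. For
  $h=h_0+h_1z+\cdots+h_kz^k$ with $h_0=1$, we have
  \begin{align*}
    \|h\|^2&=2\sum_{j=0}^k h_j^2-2\sum_{j=0}^{k-2}h_jh_{j+2}+2\eps h_k\\
    &=h_1^2+\sum_{j=0}^{k-2}(h_j-h_{j+2})^2+h_{k-1}^2+(h_k+\eps)^2.
  \end{align*}
  If $k=2m+1$, choose $h$ so that $(1,h_2,h_4,\ldots,h_{2m},0)$ and
  $(0,h_1,h_3,\ldots,h_{2m+1},-\eps)$ are arithmetic progressions. Then
  $\|h\|^2=\frac{1}{m+1}+\frac{1}{m+2}<1$, contrary
  to~\eqref{eq-lower}.

  If $k=2m$, take the coefficients of odd index to be zero and
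  $(1,h_2,h_4,\ldots,h_{2m},-\eps)$ to be an arithmetic progression.
  Then $\|h\|^2=(1+\eps)^2/(m+1)$. As $m\geq 3$, this
  contradicts~\eqref{eq-lower} unless $k=6$ and $c_6=1$. In that case
  $h=1+\frac12z^2-\frac12z^6$ achieves equality in~\eqref{eq-lower}, so
  it is orthogonal to $z^j$ for every $j\geq1$, which means that
  $$
  2c_j+c_{j-2}-c_{j-6}=0.
  $$
  Taking $j=8$ gives $c_8=-1$, and then $j=10$ gives $c_{10}=\frac12$,
  which is not an integer.

  \medskip
  \emph{The case $d\geq2$.} By induction, any $d-1$ of the $X_i$ are
  independent Sato--Tate variables. Suppose that
  $\expect(U_{\kk}(X))\neq0$ for some $\kk\neq0$. Then all the $k_i$
  are positive, and we may assume that $k_1$ is the smallest. The
  random variables
  $$
  Y=U_{k_1}(X_1),\qquad Y'=U_{k_2}(X_2)\cdots U_{k_d}(X_d)
  $$
  are unit vectors in $L^2$, and their inner product is a non-zero
  integer. Hence $Y=Y'$ or $Y=-Y'$ in $L^2$. Comparing
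  $L^{\infty}$-norms by means of~\eqref{eq-cheb}, we get
  $$
  k_1+1=(k_2+1)\cdots(k_d+1),
  $$
  which forces $d=2$ and $k_1=k_2$.

  This applies to every such $\kk$, so $U_2(X_1)$ is orthogonal to
  $U_l(X_2)$ for all $l\neq2$. By (b), the same holds for $l=2$. Thus
  $U_2(X_1)$ is orthogonal to all polynomials in $X_2$, and in
  particular to $Y'^2=Y^2$. But $\expect(U_2(X_1)Y^2)=1$
  by~\eqref{eq-cheb}, a contradiction.
\end{proof}

\begin{example}
  (1) The trace of a uniform element of the binary icosahedral subgroup
  of $\SU_2(\Cc)$ satisfies (a) and (b). So (c) cannot be omitted.
  \par
  (2) If $X_1$ is a Sato--Tate variable and $X_2$ is its product with
  an independent uniform sign, then all the hypotheses hold except
  $\expect(X_1^2X_2^2)=1$.
\end{example}

\begin{remark}
  The interpretation of $D_{k+1}/D_k$ is standard in Szeg\H{o}'s theory
  of Toeplitz forms. The case $d=1$ is close in spirit to Helson's
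  description~\cite{helson} of measures whose Fourier coefficients take
  finitely many values, and to the classification of graphs of norm at
  most $2$ (see~\cite{bb} for their spectral measures). The inductive
  step imitates the usual proof that two irreducible characters are
  equal or orthogonal.
\end{remark}

\section{The case of Kloosterman sums}\label{sec-kl}

Let $q$ be an odd prime. For $n\geq1$ and $a\in\Ff_{q^n}^{\times}$, put
$$
t_n(a)=-q^{-n/2}\sum_{y\in\Ff_{q^n}^{\times}}\psi_n(ay+y^{-1}),\qquad
\psi_n(y)=e\Bigl(\frac{\Tr_{\Ff_{q^n}/\Ff_q}(y)}{q}\Bigr),
$$
so that $t_1(a)=-\Kl_2(a;q)$. We quote two classical results.

\medskip
\noindent\textbf{(A)} (Weil~\cite{weil};
see~\cite[\S\,11.5, \S\,11.7]{ik}.) \emph{For $r\geq1$ and
  $a\in\Ff_{q^r}^{\times}$, there is a real number $\theta_a$ such that
  $t_{rn}(a)=2\cos n\theta_a$ for all $n\geq1$.}

\medskip
\noindent\textbf{(B)} \emph{Let $V$ be an affine algebraic set over
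  $\Ff_q$. There are finitely many non-zero algebraic numbers
  $\omega\in\Cc$, and integers $m(\omega)$, such that
  $$
  |V(\Ff_{q^n})|=\sum_{\omega}m(\omega)\omega^n\quad\text{for all }n\geq1.
  $$
  The sum $\sum|m(\omega)|$ is bounded in terms of the number of
  variables and the number and degrees of the equations of $V$ only.
  Each $|\omega|$ is an integral power of $\sqrt q$.}

\medskip
The three assertions of (B) are due respectively to Dwork~\cite{dwork},
Bombieri~\cite{bombieri} (see also Katz~\cite{betti}) and
Deligne~\cite[Cor.\,3.3.4]{weil2}.

From these we will derive the following estimate. It is known through
the theory of the Kloosterman sheaf (see~\cite[Prop.\,3.2]{clt}
and~\cite[Cor.\,1.6,\,1.7]{sop}).

\begin{proposition}[Sums of products]\label{pr-main}
  For every $\kk\neq0$ there is a constant $C_{\kk}$ such that, for all
  odd primes $q$ and all distinct $x_1,\ldots,x_d\in\Ff_q^{\times}$,
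  $$
  \Bigl|\sum_{a\in\Ff_q^{\times}}
  U_{\kk}\bigl(\Kl_2(ax_1;q),\ldots,\Kl_2(ax_d;q)\bigr)\Bigr|
  \leq C_{\kk}\sqrt q.
  $$
\end{proposition}

We fix $q$ and the $x_i$ until this is proved. We will often use the
following observation. If a sequence $(s_n)_{n\geq1}$ is a finite sum
$s_n=\sum m(\omega)\omega^n$ over distinct $\omega\in\Cc^{\times}$, then
the coefficients $m(\omega)$ are determined by the poles and residues
of $\sum s_nT^n$. If moreover $s_n=O(\rho^n)$, then $m(\omega)=0$ for
$|\omega|>\rho$, and summing geometric series gives
\begin{equation}\label{eq-mean}
  m(\omega)=\lim_{N\to+\infty}\frac1N\sum_{n\leq N}\omega^{-n}s_n
  \quad\text{for }|\omega|=\rho.
\end{equation}

For $P\in\Zz[T_1,\ldots,T_d]$, define
$$
S_n(P)=\sum_{a\in\Ff_{q^n}^{\times}}P\bigl(t_n(ax_1),\ldots,t_n(ax_d)\bigr).
$$

\begin{lemma}\label{lm-exp}
  We have $S_n(P)=\sum m_P(\omega)\omega^n$ for all $n\geq1$, where the
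  $m_P(\omega)$ are integers, $\sum|m_P(\omega)|$ is bounded in terms
  of $P$ only, and the $\omega$ are algebraic numbers with
  $|\omega|\in\{q,q^{1/2},1,q^{-1/2},\ldots\}$.
\end{lemma}

\begin{proof}
  Put $Q=q^n$. Since $S_n(1)=Q-1$, we may assume that
  $P=T_{i_1}\cdots T_{i_k}$ with $k\geq1$. Put $b_j=x_{i_j}$, and let
  $M$ be the number of $y\in(\Ff_Q^{\times})^k$ with $y_1=1$ and
  \begin{equation}\label{eq-system}
    b_1y_1+\cdots+b_ky_k=0,\qquad y_1^{-1}+\cdots+y_k^{-1}=0.
  \end{equation}
  Without the condition $y_1=1$, there are $(Q-1)M$ solutions. By
  orthogonality,
  \begin{align*}
    Q^2(Q-1)M&=\sum_{u,v\in\Ff_Q}\ \prod_{j=1}^k\
    \sum_{y\in\Ff_Q^{\times}}\psi_n(ub_jy+vy^{-1})\\
    &=(Q-1)^k+2(-1)^k(Q-1)+(Q-1)(-1)^kQ^{k/2}S_n(P),
  \end{align*}
  where the three terms come from the pairs $(u,v)$ with two, one and
  no zero entries, and $a=uv$ in the last case. Thus
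  \begin{equation}\label{eq-count}
    S_n(P)=(-1)^kQ^{-k/2}\bigl(Q^2M-(Q-1)^{k-1}-2(-1)^k\bigr).
  \end{equation}
  After adding variables for the $y_j^{-1}$, we see that $M$ counts the
  points of an algebraic set over $\Ff_q$ given by $k+3$ equations of
  degree at most $2$ in $2k$ variables. So (B) gives all the assertions
  except $|\omega|\leq q$. This holds because $S_n(P)=O(q^n)$ by (A).
\end{proof}

Now consider the measures
$$
\nu_N=\frac1N\sum_{n\leq N}\frac{1}{q^n}\sum_{a\in\Ff_{q^n}^{\times}}
\delta_{(t_n(ax_1),\ldots,t_n(ax_d))}
$$
on $[-2,2]^d$. Their masses tend to $1$, and $\int P\,d\nu_N\to m_P(q)$
for every $P$ by~\eqref{eq-mean}. By the Weierstrass theorem, they
converge weakly to the law of a random vector $X=(X_1,\ldots,X_d)$.
Using~\eqref{eq-mean} and the triangle inequality, we obtain
\begin{equation}\label{eq-key}
  \expect(P(X))=m_P(q),\qquad\quad
  |m_P(\omega)|\leq\expect(|P(X)|)\quad\text{for }|\omega|=q.
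\end{equation}
In particular, $X$ satisfies condition (a) of
Proposition~\ref{pr-rigid}. The next lemma is a variant of
Kloosterman's computation of the fourth moment~\cite{kloosterman}.

\begin{lemma}\label{lm-b}
  The vector $X$ satisfies condition \emph{(b)}.
\end{lemma}

\begin{proof}
  We use~\eqref{eq-count}. For $P=T_i$ we have $M=0$ and
  $S_n(P)=-Q^{-1/2}$. For $P=T_i^2$ we have $M=1$ and $S_n(P)=Q+O(1)$.

  Let $P=T_i^2T_j^2$, where possibly $i=j$, and let $\chi$ be the
  quadratic character of $\Ff_Q$. Let $w_i(u,v)$ be the number of pairs
  of non-zero $y$, $y'$ with $x_i(y+y')=u$ and $1/y+1/y'=v$. It is
  $Q-1$ if $u=v=0$, and it is $0$ if exactly one of $u$ and $v$
  vanishes. If $uv\neq0$, the conditions say that $y+y'=u/x_i$ and
  $yy'=u/(x_iv)$, so that $w_i(u,v)=1+\chi(1-x_is)$ with $s=4/(uv)$.
  The system~\eqref{eq-system} has $\sum w_i(u,v)w_j(-u,-v)$ solutions,
  whence
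  \begin{align*}
    M&=Q-1+\sum_{s\in\Ff_Q^{\times}}(1+\chi(1-x_is))(1+\chi(1-x_js))\\
    &=2Q-5+\sum_{s\in\Ff_Q}\chi\bigl((1-x_is)(1-x_js)\bigr).
  \end{align*}
  The last sum is $Q-1$ if $i=j$, and $-\chi(x_ix_j)$ otherwise. So
  $S_n(P)=M-Q+O(1)$ is $2Q+O(1)$ in the first case and $Q+O(1)$ in the
  second.
\end{proof}

\begin{lemma}\label{lm-c}
  The vector $X$ satisfies condition \emph{(c)}.
\end{lemma}

\begin{proof}
  Suppose that $f(X_i)=0$ almost surely, with $f\in\Zz[T]$ non-zero.
  Put $R=f(T)^2f(-T)^2$ and
  $$
  s_n=S_n(R(T_i))=\sum_{a\in\Ff_{q^n}^{\times}}R(t_n(a))
  =\sum_{\omega}m(\omega)\omega^n.
  $$

  We first show that $s_n$ is bounded for odd $n$. Since $R(X_i)=0$
  almost surely, \eqref{eq-key} and Lemma~\ref{lm-exp} show that only
  numbers with $|\omega|\leq\sqrt q$ occur. Since $R$ is even, the
  $s_n$ are rational by~\eqref{eq-count}. By uniqueness of the
  coefficients, conjugate numbers $\omega$ then have the same
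  $m(\omega)$. As $q$ is prime, we deduce that
  $m(\sqrt q)=m(-\sqrt q)$. The sequence $(1-(-1)^n)s_n$ is
  non-negative, and has coefficients
  $m'(\omega)=m(\omega)-m(-\omega)$. Applying~\eqref{eq-mean} to it, we
  get
  $$
  |m'(\omega)|\leq m'(\sqrt q)=0\quad\text{for }|\omega|=\sqrt q.
  $$
  Only terms with $|\omega|\leq1$ remain, so there is a constant $C$
  such that $s_n\leq C$ for all odd $n$.

  Now let $r$ be odd and $a\in\Ff_{q^r}^{\times}$. The number
  $-q^{r/2}t_r(a)$ is a sum of $q^r-1$ powers of $e(1/q)$, so it is
  congruent to $-1$ modulo the prime $1-e(1/q)$ of $\Zz[e(1/q)]$. Its
  square is thus not divisible by $q$. Hence $t_r(a)=2\cos\theta_a$ is
  not an algebraic integer, and we recover the well-known fact that
  $\theta_a/\pi$ is irrational. For odd $n$, keeping only the terms of
  $s_{rn}$ which come from the subfield $\Ff_{q^r}$, we find by (A)
  that
  $$
  \sum_{a\in\Ff_{q^r}^{\times}}R(2\cos n\theta_a)\leq s_{rn}\leq C.
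  $$
  The odd multiples of each $\theta_a$ are equidistributed modulo
  $2\pi$, so averaging over $n$ gives
  $$
  \frac{q^r-1}{2\pi}\int_0^{2\pi}R(2\cos\theta)\,d\theta\leq C.
  $$
  The integral is positive, and this is false for large $r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr-main}]
  By Proposition~\ref{pr-rigid}, the $X_i$ are independent Sato--Tate
  variables. Let $P=U_{\kk}$. Then $|P(X)|$ is not almost surely
  constant, so
  $$
  \expect(|P(X)|)<\expect(P(X)^2)^{1/2}=1.
  $$
  By~\eqref{eq-key}, the integers $m_P(\omega)$ vanish for
  $|\omega|=q$. Lemma~\ref{lm-exp} with $n=1$ now gives
  $|S_1(P)|\leq C_{\kk}\sqrt q$, with $C_{\kk}$ independent of $q$ and
  of the $x_i$. Since each $U_k$ is even or odd, the sum to be
  estimated is $\pm S_1(P)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-1}, \emph{(2)}]
  If $q$ is totally split and does not divide $2g(0)\disc(g)$, then
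  $Z_g(\Ff_q)$ consists of $d$ distinct non-zero elements
  $x_1,\ldots,x_d$. By Proposition~\ref{pr-main}, as $q\to+\infty$, the
  vectors $(\Kl_2(ax_i;q))_{1\leq i\leq d}$ with $a\in\Ff_q^{\times}$
  become equidistributed in $[-2,2]^d$ for the product of $d$
  Sato--Tate measures. The value $a=0$ has probability $1/q$ and does
  not affect the limit. Summing the coordinates gives the result.
\end{proof}

\end{document}
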